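\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A computer-free bound for compact 3-packings]{A computer-free bound for compact packings\\ of the plane with three sizes of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A packing of circles in the plane is compact when every circle is enclosed by a ring of circles that touch it, with each member of the ring touching the next.

Messerschmidt proved, using extensive computer calculations, that at most $13617$ pairs $(r,s)$ with $0<s<r<1$ admit a compact packing with radii $s$, $r$ and $1$. We give a short, self-contained proof of this theorem, with the smaller bound $10707$. The proof uses the cosine rule and a count of multisets, and all of its arithmetic appears in the text.
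\end{abstract}

\subjclass[2020]{Primary: 52C15. Secondary: 52C26, 05B40}

\maketitle

\section{Introduction}

A \emph{packing} is a set $P$ of circles in the Euclidean plane whose open discs do not overlap. The \emph{neighbors} of a circle $D\in P$ are the circles of $P$ tangent to $D$. We call $P$ \emph{compact} if the neighbors of every $D\in P$, taken in cyclic order, form a closed ring that goes once around $D$, each of them being tangent to the next. An \emph{$n$-packing} is a packing in which exactly $n$ radii occur, the largest being $1$. We write $\Pi_n$ for the set of tuples of radii, other than $1$, of compact $n$-packings. In particular, with
\[
\Delta_3:=\{(r,s)\mid 0<s<r<1\},
\]
we have
\[
\Pi_3=\{(r,s)\in\Delta_3\mid\text{some compact $3$-packing has radii $s$, $r$ and $1$}\}.
\]

Kennedy \cite{Kennedy} showed that $|\Pi_2|=9$. Messerschmidt \cite{Mes20} proved that $\Pi_3$ is finite and that $|\Pi_3|\leq13617$. His proof lists $248395$ pairs of equations by computer, analyzes the curves they define, and decides which pairs of curves meet by high-precision and symbolic computation. Fernique, Hashemi and Sizova \cite{FHS} found the exact value $|\Pi_3|=164$, again with heavy use of a computer. Later, Messerschmidt \cite{Mes24} proved without a computer that every $\Pi_n$ is finite, by an induction that provides no numerical bound.

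Our goal is a proof of the theorem of \cite{Mes20}, including its numerical bound, that can be checked entirely by hand. We show (cf.\ Theorem~\ref{thm:main}) that\footnote{The bound of \cite{Mes20} is quoted as $11462$ in \cite{FHS}. Theorem~\ref{thm:main} covers this figure too.}
\[
|\Pi_3|\leq10707.
\]
We do not recover the exact value $164$. To our knowledge, however, every earlier numerical bound for $|\Pi_3|$ depends on a computer.

\medskip

Let us outline the argument. As in \cite{Mes20}, the angles around a circle $A$ of radius $s$ and around a circle $B$ of radius $r$ give two equations that determine $(r,s)$ (cf.\ Proposition~\ref{prop:unique}), and the task is to count pairs of equations. Two observations make this count short.

First, we choose $B$ before $A$, and take $A$ to be a suitable neighbor of $B$. The ring around $B$ then prescribes three of the at most five neighbors of $A$, which leaves at most $13$ possibilities for the ring around $A$.

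Second, $B$ can have many neighbors only if three consecutive ones have radius $s$. The angle sum of the middle one then forces every angle around $B$ to be at least $\pi/6$ (cf.\ Proposition~\ref{prop:run}). This takes the place of the uniform lower bound on $s/r$ on which \cite{Mes20,FHS,Mes24} rely. No contour analysis is needed, and no equation is ever solved.

Several ingredients come from earlier work. The use of angle-sum equations follows \cite{Kennedy,Mes20}. The proof of Proposition~\ref{prop:unique} is the familiar maximum principle for circle packings (see \cite{Stephenson}), which was applied to compact packings in \cite[Section~4]{Mes24}. The compatibility between the rings of two tangent circles is used in \cite[Section~3]{FHS} to discard candidates in a computer search, and the packings there are also sorted according to which sizes touch. The device of shrinking neighbors, used in Proposition~\ref{prop:run}, appears in \cite[Section~6]{FHS}. What we add is the way these are combined in the two observations above, and the count in Sections~\ref{sec:gaps} and~\ref{sec:bound}. No result of the cited papers is assumed.

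\section{Preliminary definitions and notation}\label{sec:prelim}

For three mutually tangent circles of radii $a$, $b$ and $c$, let $\theta(a,b,c)\in(0,\pi)$ be the angle of the triangle of centers at the center of the first circle. The cosine rule gives
\[
\sin^2\frac{\theta(a,b,c)}{2}=\frac{b}{a+b}\cdot\frac{c}{a+c}.
\]
Thus $\theta(a,b,c)$ depends only on $b/a$ and $c/a$, and is strictly increasing in each of them. We refer to this as \emph{monotonicity}. Moreover,
\begin{equation}\label{eq:acute}
\theta(a,a,a)=\pi/3\qquad\text{and}\qquad\theta(a,a,c)<\pi/2.
\end{equation}

From now on $P$ is a compact $3$-packing with radii $s<r<1$. Its circles are called \emph{small}, \emph{medium} and \emph{large} accordingly, and a circle is \emph{big} if it is medium or large. The segments joining the centers of tangent circles triangulate the plane. We use only two standard consequences of this.\footnote{Both follow directly from the definition by rings. For (T1), consider the circles of $P$ tangent to both $A$ and $B$ on a given side. By monotonicity, the smallest of them is next to $A$ in the ring of $B$, and also next to $B$ in the ring of $A$. For (T2), the union of the triangles of one component of the tangency graph is open by (T1), and closed by local finiteness, so it is the whole plane. A second component, being unbounded too, would have to cross an edge of the first. This is impossible, as every edge lies in the union of the two closed discs that it joins.}
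\begin{itemize}
\item[(T1)] If $C,A,C'$ are consecutive neighbors of $B$, then $C,B,C'$ are consecutive neighbors of $A$.
\item[(T2)] Any two circles of $P$ are joined by a chain of tangent circles.
\end{itemize}

The \emph{word} of a circle $D\in P$ is the cyclic word $x_1\cdots x_n$, in the letters $s$, $r$ and $1$, that lists the radii of its neighbors in order. Words are taken up to rotation and reversal. If $D$ has radius $a\in\{s,r,1\}$, we set
\[
F_D:=\sum_{i=1}^{n}\theta(a,x_i,x_{i+1}),\qquad x_{n+1}:=x_1.
\]
Reading the letters $r$ and $s$ as variables, we regard $F_D$ as a function on $\Delta_3$. At the radii of $P$ it takes the value $2\pi$. In particular, $n\geq3$.

\begin{prop}\label{prop:five}
If $D\in P$ has a neighbor larger than itself, then at most five neighbors of $D$ are at least as large as $D$. In particular, a small circle with a big neighbor has at most five neighbors.
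\end{prop}

\begin{proof}
Let $D$ have radius $a$. Two neighbors with radii $b,c\geq a$ do not overlap, so their centers subtend an angle of at least $\theta(a,b,c)\geq\pi/3$ at the center of $D$. The last inequality is strict if $b>a$. With six or more such neighbors, the angles between successive ones would add up to more than $2\pi$.
\end{proof}

\section{Conditions on small and medium circles}\label{sec:conditions}

This section contains the two geometric facts on which the count rests. The first says that two angle sums determine the radii.

\begin{prop}\label{prop:unique}
Let $A\in P$ be small and $B\in P$ be medium. Suppose that $A$ and $B$ are tangent, and that at least one of them has a large neighbor. Then the system $F_A=F_B=2\pi$ has only one solution in $\Delta_3$.
\end{prop}

\begin{proof}
Suppose that $(r,s)$ and $(r',s')$ are distinct solutions. Exchanging them if necessary, we may assume that $\lambda:=\max\{r'/r,s'/s\}>1$. In passing from $(s,r,1)$ to $(s',r',1)$, every radius is multiplied by a factor of at most $\lambda$.

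Some $D\in\{A,B\}$ has factor $\lambda$ and has a neighbor with a smaller factor. Indeed, if $r'/r\neq s'/s$, take the one with factor $\lambda$, which is tangent to the other. If $r'/r=s'/s$, take one with a large neighbor. Relative to the radius of $D$, no neighbor of $D$ grows and at least one shrinks. By monotonicity $F_D(r',s')<F_D(r,s)$, a contradiction.
\end{proof}

For a medium circle $B$, let $k(B)$ be the number of its big neighbors, and let $f(B)$ be the number of pairs of consecutive neighbors that are both small. The second fact bounds these numbers.

\begin{prop}\label{prop:run}
Suppose that the word of a small circle $A\in P$ contains three consecutive letters $szs$, where $z\in\{r,1\}$. Then:
\begin{enumerate}
\item The word of $A$ is $szsxy$, for letters $x$ and $y$ that are not both $s$.
\item Every medium circle $B\in P$ satisfies $2k(B)+f(B)\leq12$, and the inequality is strict if $B$ has a large neighbor.
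\end{enumerate}
\end{prop}

\begin{proof}
We prove (1). By Proposition~\ref{prop:five}, the word of $A$ has at most five letters. If it had at most four, then every angle at $A$ would involve a small neighbor. These angles would be acute by \eqref{eq:acute}, and their sum would be less than $2\pi$. The word $szsss$ is also impossible, since its angle sum is $2\theta(s,s,z)+\pi<2\pi$.

We prove (2). After a reversal we may assume that $x\neq s$. Replacing $z$ and $x$ by $r$, and $y$ by $s$, increases no angle and produces the word $srsrs$. Hence
\[
4\theta(s,s,r)+\pi/3\leq2\pi,
\]
that is, $\theta(s,s,r)\leq5\pi/12$. The angles of the triangle formed by one medium and two small circles add up to $\pi$, so
\[
\theta(r,s,s)=\pi-2\theta(s,s,r)\geq\pi/6.
\]
By monotonicity, every angle at $B$ is at least $\pi/6$, and an angle between two big neighbors is at least $\pi/3$. Let $m$ angles at $B$ involve two big neighbors and let $m'$ involve exactly one. Each neighbor is involved in two angles, so $2m+m'=2k(B)$, and
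\[
2\pi\geq\frac{\pi}{6}\bigl(2m+m'+f(B)\bigr)=\frac{\pi}{6}\bigl(2k(B)+f(B)\bigr).
\]
The estimate is strict for any angle that involves a large neighbor.
\end{proof}

\section{Counting gaps}\label{sec:gaps}

Let $B$ be a medium circle with a large neighbor. Its $k:=k(B)$ big neighbors cut its ring into $k$ \emph{gaps}, and $1\leq k\leq5$ by Proposition~\ref{prop:five}. A gap consists of two successive big neighbors, its \emph{ends}, together with the small neighbors between them. (If $k=1$, the two ends coincide.) The \emph{length} of a gap is the number of its small circles, and the gap is \emph{empty} if its length is $0$. Writing $x,y\in\{r,1\}$ for the radii of the ends, we have
\begin{equation}\label{eq:gaps}
F_B=\sum_{\text{empty gaps}}\theta(r,x,y)+\sum_{\text{other gaps}}\bigl(\theta(r,x,s)+\theta(r,y,s)\bigr)+f(B)\,\theta(r,s,s),
\end{equation}
where a gap of length $j\geq1$ contributes $j-1$ to $f(B)$. The order of the gaps plays no role in \eqref{eq:gaps}, so it suffices to count multisets.

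Take a cyclic word of length $k$ in the letters $r$ and $1$, in which $1$ occurs. Give each of its $k$ pairs of consecutive positions one of $t$ labels. Each pair then has a \emph{type}, consisting of its two letters (unordered) and its label. We call the multiset of these $k$ types an \emph{inventory}.

Let $M(n,k):=\binom{n+k-1}{k}$ be the number of multisets of size $k$ drawn from $n$ objects, with $M(n,k):=0$ for $k<0$.

\begin{prop}\label{prop:inventories}
For $1\leq k\leq5$, the number of inventories of size $k$ with $t$ labels is at most
\[
N_t(k):=M(t,k)+M(t,2)\,M(2t,k-2)+M(t,4)\,M(2t,k-4).
\]
\end{prop}

\begin{proof}
Around a cyclic word the letter changes an even number of times, here $0$, $2$ or $4$. If it never changes, then every letter is $1$, and only $t$ types are available. Otherwise we choose $2$ or $4$ items from the $t$ types with unequal letters, and the remaining items from the $2t$ types with equal letters.
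\end{proof}

Table~\ref{tab:N} lists the values that we need.

\begin{table}[ht]
\[
\begin{array}{c|r|r|r}
k & N_1(k) & N_2(k) & N_3(k)\\ \hline
1 & 1 & 2 & 3\\
2 & 1+1=2 & 3+3=6 & 6+6=12\\
3 & 1+2=3 & 4+3\cdot4=16 & 10+6\cdot6=46\\
4 & 1+3+1=5 & 5+3\cdot10+5=40 & 15+6\cdot21+15=156\\
5 & 1+4+2=7 & & 21+6\cdot56+15\cdot6=447
\end{array}
\]
\caption{\label{tab:N}The numbers $N_t(k)$.}
\end{table}

\section{An upper bound for $|\Pi_3|$}\label{sec:bound}

Call a circle \emph{mixed} if it has neighbors of both sizes other than its own. We sort the compact $3$-packings into three classes, according to which circles are mixed. For the first two classes we select in each packing circles $A$ and $B$ as in Proposition~\ref{prop:unique}, and count the possible pairs of functions $(F_A,F_B)$. By that proposition, each such pair accounts for only one point of $\Pi_3$.

We begin with the class that contributes most.

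\begin{prop}\label{prop:medium}
At most $9612$ points of $\Pi_3$ come from packings that have a mixed medium circle.
\end{prop}

\begin{proof}
Let $B$ be a mixed medium circle. It has a large neighbor and a non-empty gap, and Proposition~\ref{prop:unique} applies to $B$ and any small neighbor $A$ of $B$.

\smallskip
\emph{Suppose that every gap of $B$ has length at most $2$.} Label each gap by its length. By \eqref{eq:gaps}, the resulting inventory determines $F_B$. The number of such inventories is at most
\[
\sum_{k=1}^{5}N_3(k)=3+12+46+156+447=664.
\]
For each inventory that has a non-empty gap, fix once and for all one of its types of non-empty gap, and the radius $x$ of one end of that type. Let $A$ be a small circle in a gap of this type, next to an end of radius $x$. The neighbor of $B$ on the other side of $A$ is the other end if the length is $1$, and is small if the length is $2$. Its radius $y$ is therefore also determined by the inventory.

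By (T1) and Proposition~\ref{prop:five}, the word of $A$ is $xry$ followed by at most two further letters. This leaves at most $1+3+9=13$ words for each inventory, and so at most $664\cdot13=8632$ pairs $(F_A,F_B)$.

\smallskip
\emph{Suppose that some gap of $B$ has length at least $3$.} Let $A$ be the middle one of three consecutive small neighbors of $B$. By (T1), the word of $A$ contains $srs$. By Proposition~\ref{prop:run}(1) it is $srsxy$, where the unordered pair $\{x,y\}$ is not $\{s,s\}$. This leaves $5$ words.

With $k:=k(B)$, Proposition~\ref{prop:run}(2) gives $2\leq f(B)\leq11-2k$. Hence $k\leq4$, and $f(B)$ takes one of $10-2k$ values. Label each gap as empty or non-empty. By \eqref{eq:gaps}, the resulting inventory and $f(B)$ together determine $F_B$, so the number of possible functions $F_B$ is at most
\[
\sum_{k=1}^{4}(10-2k)\,N_2(k)=8\cdot2+6\cdot6+4\cdot16+2\cdot40=196.
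\]
We obtain at most $196\cdot5=980$ pairs $(F_A,F_B)$.

\smallskip
Together the two cases give at most $8632+980=9612$ pairs.
\end{proof}

In the second class, the word of a mixed small circle is almost forced.

\begin{prop}\label{prop:small}
At most $420$ points of $\Pi_3$ come from packings that have a mixed small circle but no mixed medium circle.
\end{prop}

\begin{proof}
Let $A$ be a mixed small circle and let $B$ be a medium neighbor of $A$. Proposition~\ref{prop:unique} applies to $A$ and $B$.

As no medium neighbor of $A$ is mixed, the letters $r$ and $1$ are never adjacent in the word of $A$. This word contains both letters and has length at most five. So it is $1srs$, or arises from $1srs$ by doubling one letter. In every case it contains $srs$ or $s1s$, and Proposition~\ref{prop:run} applies. By part (1) of that proposition, the word is one of
\[
11srs,\qquad1srrs,\qquad1srss.
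\]

The circle $B$ has no large neighbor. Put $k:=k(B)$ and $f:=f(B)$, and let $m$ be the number of pairs of consecutive neighbors of $B$ that are both medium. Then
\[
F_B=m\,\theta(r,r,r)+2(k-m)\,\theta(r,r,s)+f\,\theta(r,s,s).
\]
Here $0\leq m\leq k$, and $0\leq f\leq12-2k$ by Proposition~\ref{prop:run}(2). The number of such triples $(k,m,f)$ is
\[
\sum_{k=0}^{6}(k+1)(13-2k)=13+22+27+28+25+18+7=140.
\]
We obtain at most $140\cdot3=420$ pairs $(F_A,F_B)$.
\end{proof}

In the last class only two sizes interact at a time.

\begin{prop}\label{prop:neither}
At most $675$ points of $\Pi_3$ come from packings in which no small or medium circle is mixed.
\end{prop}

\begin{proof}
Suppose that a circle $D$ of radius $a$ touches a circle of radius $b>a$. Then $D$ is small or medium, so it is not mixed, and its word uses only the letters $a$ and $b$. By Proposition~\ref{prop:five}, this word has length $3$, $4$ or $5$. Apply Proposition~\ref{prop:inventories} with one label, and with $a$ and $b$ in place of $r$ and $1$. It shows that the angle sum of $D$ is one of at most
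\[
N_1(3)+N_1(4)+N_1(5)=15
\]
functions of $b/a$. Each of these is strictly increasing, and so equals $2\pi$ at most once. Hence $a/b$ lies in a set $T$ of at most $15$ numbers, which does not depend on the packing.

By (T2), at least two of the three pairs of distinct sizes occur in contact. So at least two of the ratios $s/r$, $s/1$ and $r/1$ lie in $T$. Any two of them determine $(r,s)$, which leaves at most $3\cdot15^2=675$ points.
\end{proof}

Adding the three contributions gives the main result.

\begin{thm}\label{thm:main}
At most $10707$ pairs $(r,s)$ with $0<s<r<1$ admit a compact packing of the plane with radii $s$, $r$ and $1$. In particular, $\Pi_3$ is finite and $|\Pi_3|\leq13617$.
\end{thm}

\begin{proof}
Every compact $3$-packing is covered by one of Propositions~\ref{prop:medium}, \ref{prop:small} and~\ref{prop:neither}. Therefore $|\Pi_3|\leq9612+420+675=10707$.
\end{proof}

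\end{document}
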